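# Loose Legendrians without wrinkles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Murphy's parametric $h$-principle for loose Legendrian embeddings. It uses no wrinkled embeddings, no convex integration and no surgery of singularities. The zigzag of the loose chart is flattened, dragged back and forth across a cube, and stretched by an explicit formula. The only $h$-principles quoted are holonomic approximation and its standard consequence, Gromov's theorem on contact forms on open manifolds.

## 1. Introduction

Throughout, $(V,\xi)$ is a contact manifold of dimension $2n+1\ge5$, and $\Lambda$ is a closed connected $n$-manifold. This is the setting of [Mu], where connectedness is part of the definition of looseness and compactness keeps the number of wrinkles finite.

A *formal Legendrian embedding* is an embedding $f:\Lambda\to V$ with a homotopy of monomorphisms $F_s:T\Lambda\to TV$ over $f$, such that $F_0=df$ and $F_1$ has Lagrangian image in $\xi$. It is *genuine* where $F_s=df$ for all $s$.

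On $J^1\mathbb R^n$ we use base coordinates $(x,q)\in\mathbb R\times\mathbb R^{n-1}$ and the form $\alpha_{\rm std}=dz-y\,dx-p\,dq$.

A *zigzag* is a Legendrian embedding $\Gamma=(X,Y,Z):\mathbb R\to J^1\mathbb R$ such that:

- $\Gamma(\theta)=(\theta,0,0)$ except on a compact arc, called the *bent part*;
- the front $(X,Z)$ is injective;
- $X'$ has exactly two zeros, both simple.

The two cusps cut the front into three branches, with $X'<0$ on the middle one. The branches do not cross. So, where they overlap, either each lies below the earlier ones (*descending*) or each lies above them (*ascending*).

Let $C=I\times I'\times I''\subset J^1\mathbb R$ be a product of bounded open intervals containing $0$, with $I=-I$. Suppose that $\Gamma$ is bent only inside $I$ and that $\Gamma(I)\subset C$. A *loose box* for $f$ is a Darboux chart
$$U=C\times\{|q|<\rho\}\times\{|p|<\sigma\}\subset V,\qquad \max|Z|<\rho\sigma,$$
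such that $D=f^{-1}(U)$ is a disc $I\times\{|q|<\rho\}$ on which $f$ is genuine and $f(\theta,q)=(\Gamma(\theta),q,0)$.

Murphy's loose charts are the case where $C$ is a unit cube and $\rho=\sigma>1$. A slightly shrunken loose box is still a loose box. In a family, a box is *fixed* if $U$, $D$ and $f|_D$ do not depend on the parameter.

**Theorem A** ([Mu, Theorem 1.3]). *Let $(f_t,F_{s,t})$, $t\in D^k$, be a smooth family of formal Legendrian embeddings $\Lambda\to V$ with a fixed loose box, genuine for $t\in\partial D^k$. Then it is homotopic rel $\partial D^k$, through formal Legendrian embeddings, to a family of genuine Legendrian embeddings.*

**Theorem B** ([Mu, Theorem 1.2]). *Two formally isotopic Legendrian embeddings $\Lambda\to V$, each with a loose box, are Legendrian isotopic.*

### Previous work

Both theorems are due to Murphy. Her proof has four stages.

1. Convex integration for directed embeddings makes the family nearly Legendrian.
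2. Holonomic approximation for microflexible relations makes it graphical.
3. The parametric wrinkled embedding theorem of Eliashberg and Mishachev [EM2] produces singular Legendrians.
4. The singularities, including their births and deaths, are resolved by surgery along markings. The formal class is then recovered separately.

The proofs known to me follow this route; Sen [Se] gives a detailed account. Del Pino and Toussaint [PT] prove a version of stage 3 using zigzags, but in the contact case their families still pass through singular births and deaths. Relative and quantitative versions of the theorem, in [CM] and [Nk], build on Murphy's work.

### What is new

The proof below replaces all four stages, and every Legendrian in its homotopies is smoothly embedded.

- The formal data are traded for a path of contact forms on an open set. We show that a loose Legendrian can follow such a path in steps of uniform length. A single formula then gives the formal homotopy (§4).
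- Each step is an approximation problem in a jet space. All the zigzags needed to solve it come from the one already present, by an isotopy of the base that is independent of the parameter (§3). No zigzag is ever born, so there is no singularity to resolve.

Several ingredients are borrowed. Squeezing a loose chart, and running a thin zigzag along a hypersurface, are ideas of Murphy. Approximation by zigzags and reduction to one direction are in the spirit of [FT], [EM2] and [PT]. The oscillation in Lemma 1 is a form of Nash's twist [Ns]. Moving the contact structure instead of the Legendrian is familiar from overtwisted manifolds [Dy]. No result from these papers is used.

## 2. Tools and conventions

We use isotopy extension, the disc theorem [Hi, Chapter 8], the Gray–Moser argument [Ge, Chapter 2], and the following two classical theorems. Both also hold for $n=1$, where Theorems A and B fail.

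**(HA) Holonomic approximation** [EM1, Theorem 3.1.1]. *Let $\Sigma$ be a compact polyhedron of positive codimension in a Riemannian manifold $M$, let $\beta$ be an $\mathbb R^m$-valued $1$-form, and let $\varepsilon>0$. There are a diffeomorphism $\varphi$ of $M$, $\varepsilon$-close to the identity in $C^0$, and an $\mathbb R^m$-valued function $H$ near $\varphi(\Sigma)$, such that $|H|+|dH-\beta|<\varepsilon$.*

An *almost contact form* is a pair $(a,\omega)$ of a $1$-form and a $2$-form with $a\wedge\omega^n\neq0$. It is *holonomic* if it equals $\widehat a:=(a,da)$.

**(G) Gromov's theorem** ([Gr]; [EM1, §§7.2, 10.3]). *Let $W$ be a connected noncompact $(2n+1)$-manifold, and let $B\subset W$ be a closed box in a chart. Consider a family of almost contact forms parametrized by a disc, holonomic near $B$ and for boundary parameters. It is homotopic, rel $B$ and rel the boundary parameters, to a holonomic family.*

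Points of $J^1M=T^*M\times\mathbb R$ are written $(\eta,z)$. For a $1$-form $\beta$ on $M$, put
$$N_\varepsilon(\beta)=\{|\eta-\beta|+|z|<\varepsilon\}.$$
Lifts of diffeomorphisms of $M$, addition of a $1$-jet $j^1h$, and multiplication of the fibres by $\delta>0$ are contactomorphisms of $J^1M$. We write $\delta L$ for the image of $L$ under the last of these.

We write the proof for coorientable $\xi$. In general, a metric makes $TV/\xi$ a flat line bundle, and one takes forms and jets with values in this bundle and its pullbacks. Isotopies lift to flat bundles, so (HA), (G) and the arguments below apply unchanged.

## 3. Approximation in a jet space

In this section $M$ is a connected Riemannian $n$-manifold, $n\ge2$, and $t$ ranges over a compact parameter manifold, possibly with corners. We fix a smooth family $\beta_t$ of $1$-forms on $M$, supported in a common compact set.

**Lemma 1 (one direction suffices).** *For every $\varepsilon>0$ there are a chart $\mathbb R^n\subset M$ with coordinates $(x,q)$, independent of $t$, and smooth families of functions $h_t$ and $a_t$, supported in compact subsets of $M$ and $\mathbb R^n$ respectively, such that*
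$$|h_t|+|\beta_t-dh_t-a_t\,dx|<\varepsilon .$$
*Moreover $h_t\equiv a_t\equiv0$ whenever $\beta_t\equiv0$.*

*Proof.* We show that $\beta_t$ can be brought to the form $a_t\,dx$ by subtracting terms $dh+\gamma$, with $h$ and $\gamma$ arbitrarily $C^0$-small.

*Reduction to a chart.* A partition of unity on the parameter space approximates $\beta_t$ by a convex combination $\sum_jc_j(t)\beta_{t_j}$. After discarding the terms with $\beta_{t_j}$ small, all $c_j(t)$ vanish when $\beta_t\equiv0$. By linearity, it suffices to do this reduction for the single vector-valued form $\beta=(\beta_{t_j})_j$.

Let $\chi$ be a compactly supported cutoff equal to $1$ on $\operatorname{supp}\beta$. Triangulate $M$, and let $\Sigma$ be the $(n-1)$-skeleton of a finite subcomplex containing $\operatorname{supp}\chi$ in its interior. Take $\varphi$ and $H$ from (HA). Let $\psi$ be a cutoff supported in the domain of $H$ and equal to $1$ near $\varphi(\Sigma)$. Then
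$$h=\psi\chi H,\qquad \gamma=\psi\big(\beta-d(\chi H)\big)=\psi\big(\chi(\beta-dH)-H\,d\chi\big)$$
are as small as we like. The form $\beta-dh-\gamma$ vanishes near $\varphi(\Sigma)$ and outside $\operatorname{supp}\chi$. It is therefore supported in finitely many disjoint balls. Since $M$ is connected, these lie in one chart $\mathbb R^n$.

*Reduction to one term.* The family now has the form $a\,dx+\sum b_i\,dq_i$, with compactly supported coefficients depending on $t$. Put
$$x'=x+\frac{\sin N^2q_1}{N},\qquad a'=a+\frac{2b_1\cos N^2q_1}{N},\qquad h=\frac{a\sin N^2q_1}{N}+\frac{b_1\sin2N^2q_1}{2N^2}.$$
Expanding, and using $2\cos^2u=1+\cos2u$, gives
$$a'\,dx'=a\,dx+b_1\,dq_1+dh+O(1/N),\qquad h=O(1/N).$$
The functions $(x',q)$ are again global coordinates on the chart, independent of $t$. So for large $N$ we have removed the term $b_1\,dq_1$. Remove the other terms in turn. The formulas are linear in the coefficients, which gives the last assertion. ∎

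A *$\lambda$-accordion* is a Legendrian curve $A=(X,Y,Z)$ in $J^1\mathbb R$ with $|Y|,|Z|\le\lambda$, whose image is invariant under $x\mapsto x+\lambda$. It must equal the zero section except for one ascending and one descending zigzag in each period, lying over disjoint intervals. For a cube $Q=[-R,R]^n$, let $A_Q$ be the part of $A\times\{p=0\}$ lying over $Q$.

**Lemma 2 (stretching).** *Let $a_t$ be a smooth family of functions supported in a compact subset $E$ of the interior of $Q$, and let $\varepsilon>0$. For all small $\lambda$ and every $\lambda$-accordion $A$, there is a smooth family of Legendrian embeddings*
$$A_Q\to N_{3\varepsilon}(a_t\,dx)\subset J^1Q .$$
*They equal the inclusion over $Q\setminus E$, and everywhere when $a_t\equiv0$.*

*Proof.* Write $a=a_t(x,q)$. We first make the front steep, with slope of the same sign as $a$. We then apply a shear that turns every such steep slope into approximately $a$. Constants in $O(\lambda)$ depend only on $\varepsilon$ and the family $a_t$.

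*Two sawtooth functions.* Parametrize $A$ from left to right by $\theta$. Let $S_+(\theta)$ be a smooth nondecreasing function which rises by $\lambda$ along the middle branch of each descending zigzag, away from the cusps, and is locally constant elsewhere. Define $S_-$ in the same way with the ascending zigzags. Put
$$w_+=X-S_+,\qquad w_-=S_--X .$$
These functions are periodic, and after adding constants $|w_\pm|\le\lambda$. Since $S_\pm$ varies only where $X'<0$,
$$dw_\pm=\pm b_\pm\,dX,\qquad\text{where } b_\pm\ge1 \text{ is smooth and equals $1$ near the cusps.}$$
Both functions respect the vertical order of the branches:
$$X(\theta)=X(\theta'),\quad Z(\theta)>Z(\theta')\quad\Longrightarrow\quad w_\pm(\theta)\ge w_\pm(\theta').\tag{1}$$
Indeed, the two points lie on the same zigzag. If it descends, then $\theta<\theta'$ and $S_-$ is constant on it. If it ascends, then $\theta>\theta'$ and $S_+$ is constant on it.

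*Steepening.* Choose a smooth function $\tau\ge0$ with $\tau(u)=0$ for $u\le\varepsilon$ and $\tau(u)=u^2/\varepsilon$ for $u\ge2\varepsilon$. Put $\tau_\pm=\tau(\pm a)$. Keep the base point $(X(\theta),q)$, and replace the height by
$$z=Z+\tau_+w_++\tau_-w_- .$$
By (1), the new front is injective. Near a cusp we have only added a smooth function of $(x,q)$. So the front lifts to a Legendrian embedding, along which
$$z=O(\lambda),\qquad p=O(\lambda),\qquad y=y_0+O(\lambda),\qquad y_0:=\tau_+b_+-\tau_-b_- .$$
Here $ay_0\ge0$. Also $y_0=0$ where $|a|\le\varepsilon$, and $|y_0|\ge a^2/\varepsilon$ where $|a|\ge2\varepsilon$.

*Shearing.* Let $\kappa$ be a smooth function of $a$ which vanishes at $a=0$ and equals $1/a$ for $|a|\ge\varepsilon$. The map
$$(x,q,z)\mapsto(x+\kappa z,\,q,\,z)$$
is a diffeomorphism of a slab $Q\times(-z_0,z_0)$, with $z_0$ independent of $t$ and $\lambda$. It changes the slopes of a hyperplane by
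$$y'=y/\Delta,\qquad p'=p-y'(\kappa p+z\,\partial_q\kappa),\qquad \Delta=1+\kappa y+z\,\partial_x\kappa .$$
Thus it lifts to a contact embedding of $\{|z|<z_0,\ \Delta>0\}$.

On our Legendrian $\kappa y_0\ge0$, so $\Delta=(1+\kappa y_0)(1+O(\lambda))>0$. The number $\bar y=y_0/(1+\kappa y_0)$ lies between $0$ and $a$. Where $|a|\ge2\varepsilon$,
$$|a-\bar y|=\frac{a^2}{|a|+|y_0|}\le\varepsilon .$$
Hence $|a-\bar y|\le2\varepsilon$ everywhere. Finally $y'=\bar y+O(\lambda)$ and $p'=O(\lambda)$, and the base point moves by $O(\lambda)$. So for small $\lambda$ the sheared Legendrian lies in $N_{3\varepsilon}(a\,dx)$. Neither operation changes anything outside $\operatorname{supp}a$. ∎

When $n\geq2$, a single zigzag supplies a whole accordion.

**Proposition 3.** *Let $L\subset J^1M$ be a Legendrian submanifold on which $|\eta|+|z|$ is bounded. Suppose that over some coordinate box $I\times B^{n-1}\subset M$ it equals $\Gamma\times\{p=0\}$, where $\Gamma$ is a zigzag bent inside $I$. Given $\varepsilon>0$, for all small $\delta>0$ there are:*

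*(a) a Legendrian isotopy in $N_\varepsilon(0)$ from the inclusion of $\delta L$ to an embedding $j$;*

*(b) a smooth family of Legendrian embeddings $j_t:\delta L\to N_\varepsilon(\beta_t)$, with $j_t=j$ whenever $\beta_t\equiv0$.*

*All these maps equal the inclusion over the complement of a compact subset of $M$.*

*Proof.* Take the chart, $h_t$ and $a_t$ from Lemma 1, with error $\varepsilon/2$. Choose a cube $Q$ in the chart containing the supports of all $a_t$ in its interior. Fix $N$ so large that Lemma 2 applies to $\lambda=2\pi/N$, with error less than $\varepsilon/2$ in the metric of $M$.

We embed $Q$ in $I\times B^{n-1}$ as a thin tube around a sine curve, which crosses the zigzag back and forth. Choose $0<c_0<c$ in $I$ so that the bent part of $\Gamma$ lies over $(-c_0,c_0)$. Let $\chi(x)\ge0$ be positive at the zeros of $\cos Nx$ and vanish near $\{|c\sin Nx|\le c_0\}$. For small $b>0$ and much smaller $\mu>0$, put
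$$e(x,q)=\big(c\sin Nx-\mu q_1\chi(x),\ \ bx+\mu q_1\cos Nx,\ \ \mu q_2,\ \dots,\ \mu q_{n-1}\big).$$
Along $q=0$ this map is injective, with Jacobian $\mu^{n-1}(cN\cos^2Nx+b\chi)>0$. So it embeds $Q$ for small $\mu$.

The first component of $e$ differs from $c\sin Nx$ only where both have absolute value greater than $c_0$. Hence, in the coordinates $e$, the part of $L$ over $e(Q)$ is $A_Q$, where $A$ is the pullback of $\Gamma$ by $x\mapsto c\sin Nx$. Each period of $A$ contains one zigzag of each type. So $\delta A$ is a $\lambda$-accordion for small $\delta$.

By the disc theorem, there is a compactly supported isotopy $\varphi_u$ of $M$ such that $\varphi_1\circ e$ is the inclusion of $Q$. (If orientations require it, first precompose $e$ with $q_1\mapsto-q_1$.) Lift $\varphi_u$ to $J^1M$. It was chosen before $\delta$, so for small $\delta$ it moves $\delta L$ within $N_{\varepsilon/2}(0)$. This gives (a).

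Over $Q$, the image of $j$ is $(\delta A)_Q$. Stretch this part by Lemma 2, which gives embeddings into $N_{\varepsilon/2}(a_t\,dx)$. Adding $j^1h_t$ gives (b). ∎

## 4. Proof of Theorem A

Shrink $U$. Choose a contact form $\alpha$ and a compatible complex structure $J$ on $\xi$, both standard on $U$. After shrinking again, isotopy extension gives diffeomorphisms $\psi_t$ of $V$, equal to the identity on $U$, with $f_t=\psi_t\circ f_0$. Pull everything back by $\psi_t$. Then $f=f_0$ is fixed, while $\alpha$, $J$ and $F_s$ depend on $t$.

From now on we suppress $t$. Maps and forms depend smoothly on it. All constants and auxiliary subsets are chosen independently of it, using compactness of $D^k$.

### From formal data to contact forms

For a bundle automorphism $\Phi$ of the tangent bundle, $\Phi^*$ denotes pointwise pullback of forms.

**Lemma 4.** *After shrinking $U$ and a homotopy of the formal data rel $\partial D^k$, there are an open set $W\supset f(\Lambda)\cup\overline U$, contact forms $\alpha_s$ on $W$, and automorphisms $\Phi_s$ of $TW$, $s\in[0,1]$, such that*
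$$\Phi_0=\mathrm{id},\qquad \Phi_s^*\widehat\alpha=\widehat{\alpha_s},\qquad F_s=\Phi_s\circ df .$$
*Moreover $\Phi_s=\mathrm{id}$ on $U$, and everywhere when $t\in\partial D^k$.*

In particular $\alpha_0=\alpha$, and $f$ is Legendrian for $\alpha_1$.

*Proof.* The group $GL_{2n+1}$ acts transitively on injective linear maps $\mathbb R^n\to\mathbb R^{2n+1}$ and on linear almost contact forms. So homotopies of either kind of object lift to homotopies of automorphisms. Lifting with a connection keeps the automorphism stationary wherever the homotopy is stationary.

Lift $F_s$ in this way along $f(\Lambda)$, and extend the lift to $V$. After shrinking $U$, this gives $\Phi_s$ with all the stated properties, except that $\Omega_s=\Phi_s^*\widehat\alpha$ need not be holonomic.

We first correct $\Omega_1=(a,\omega)$. Since $F_1$ is Lagrangian, $f^*a=0$ and $f^*\omega=0$, so $f^*(\omega-da)=0$. In local coordinates with $f(\Lambda)=\{v=0\}$, collect the terms of $\omega-da$ that contain some $dv_i$ as $\sum dv_i\wedge\vartheta_i$. The other terms vanish along $f(\Lambda)$. Patch the forms $\sum v_i\vartheta_i$ by a partition of unity to get a $1$-form $\gamma$. Then
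$$E=\widehat{a+\gamma}-\Omega_1$$
vanishes along $f(\Lambda)$, on $U$, and for $t\in\partial D^k$.

Shrink $U$, and let $W$ be a small connected noncompact open neighbourhood of $f(\Lambda)\cup\overline U$. On $W$, the linear homotopy from $\Omega_s$ to $\Omega_s+sE$ consists of almost contact forms. The family $\Omega_s+sE$ is holonomic near $\overline U$ and for $(t,s)\in\partial(D^k\times[0,1])$. So (G) deforms it to a holonomic family $\widehat{\alpha_s}$.

Lift these two homotopies to a homotopy of $\Phi_s$. It is stationary on $U$, for $s=0$, and for $t\in\partial D^k$. For $s=1$ it is stationary along $f(\Lambda)$. Hence $\Phi_s\circ df$ moves through formal Legendrian data, rel $\partial D^k$. ∎

### A normal form

**Lemma 5.** *Let $g:M^n\to W$ be an embedding and $\alpha'$ a contact form on $W$. Let $\nu\subset g^*TW$ be a complement to $TM$ on which $d\alpha'$ vanishes, and put $\beta=-g^*\alpha'$. Then there is a contact embedding $\Psi$ of a neighbourhood of the section $(\beta,0)$ of $J^1M$ into $(W,\ker\alpha')$, with $\Psi\circ(\beta,0)=g$. It can be chosen smoothly in parameters.*

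*Suppose that near a compact subset of $M$, the map $g$ is the zero section in a chart where $\alpha'=\alpha_{\rm std}$, and $\nu$ is spanned by $\partial_y,\partial_p,\partial_z$. Then $\Psi$ can be taken to be the identity over that subset.*

*Proof.* The map $v\mapsto(-\iota_vd\alpha'|_{TM},\,\alpha'(v))$ from $\nu$ to $J^1M$ is injective by the contact condition, so it is an isomorphism. Use it, with an exponential map, to identify a tubular neighbourhood of $g(M)$ with a neighbourhood of the zero section.

Along the zero section, $\alpha'$ and $\alpha_{\rm std}-\beta$ now agree, and so do their differentials. The segment between them therefore consists of contact forms near the zero section. Its Gray vector field vanishes wherever the two forms agree, so its flow identifies their kernels and fixes the zero section. Translation by $(\beta,0)$ identifies $\alpha_{\rm std}-\beta$ with $\alpha_{\rm std}$.

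For the last assertion, use a metric that is Euclidean in the chart near the given subset. ∎

### Following the path of contact forms

Fix an open set $W_0\Subset W$ containing $f(\Lambda)\cup\overline U$. Call a family $g:\Lambda\to W_0$ *$s$-good* if it consists of Legendrian embeddings for $\alpha_s$ and has a fixed loose box inside $U$, in the coordinates of $U$ up to a translation of $q$. Thus $f$ is $1$-good.

**Proposition 6.** *There is $\zeta>0$ with the following property. If $|s_1-s_0|\le\zeta$ and $g$ is $s_0$-good, then there is a path $(s(u),g^u)$ from $(s_0,g)$ to a pair $(s_1,g')$, such that each $g^u$ is a Legendrian embedding for $\alpha_{s(u)}$ and $g'$ is $s_1$-good.*

*Proof.* For a Lagrangian plane $P\subset\ker\alpha$, let $P^\perp$ be the sum of $JP$ and the Reeb line. This is a complement to $P$ on which $d\alpha$ vanishes. By compactness there is $\zeta>0$ such that
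$$\Phi_s\Phi_{s_0}^{-1}P\ \pitchfork\ P^\perp\qquad\text{for all $P$ over $\overline{W_0}$ and all }|s-s_0|\le\zeta .\tag{2}$$
Note that $\zeta$ does not depend on $g$.

*Step 1: flatten the zigzag.* Let $\Gamma,\rho,\sigma,D$ now refer to the box of $g$. Since $\max|Z|<\rho\sigma$, there are numbers $0<3r<\rho'<\rho$ and a smooth function $m(q)\in[0,1]$ with
$$m=0\text{ on }\{|q|\le3r\},\qquad m=1\text{ near }\{|q|\ge\rho'\},\qquad \max|Z|\cdot|dm|<\sigma .$$
For $\delta\in[0,1]$ put $m_\delta=\delta+(1-\delta)m$. Define $g_\delta=g$ outside $D$, and on $D$ put
$$g_\delta(\theta,q)=(X,\ m_\delta Y,\ m_\delta Z,\ q,\ Z\,dm_\delta).$$
For $\delta>0$ this is a Legendrian isotopy inside the box, with $g_1=g$.

Choose $c\in I$ so that $|\theta|<c$ and $|X|<c$ on the bent part of $\Gamma$. Put
$$S=\{|\theta|\le c,\ |q|<r\},\qquad K=\{|\theta|\le c,\ r\le|q|\le\rho'\}.$$
Let $K'\subset D$ be a slightly larger set of the same shape as $K$, containing $K$ in its interior. Put $M=\Lambda\setminus K$ and $M'=\Lambda\setminus K'$, with a metric from $\Lambda$. The set $K'$ is a thickened $(n-2)$-sphere, so $M'$ is connected.

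The formula shows that the limit $g_0$ is a Legendrian embedding near $\overline M$, and that $g_0(K)\cap g_0(M)=\varnothing$. Near $\overline S$, the map $g_0$ is the zero section of the box. On $M\setminus S$, the map $g_\delta$ is independent of $\delta$.

Let $L:M\to J^1M$ be the Legendrian embedding equal to $(\Gamma(\theta),q,0)$ on $S$ and to the zero section elsewhere. It maps $M'$ over $M'$, and $M\setminus M'$ over $M\setminus M'$.

*Step 2: pass to the jet space.* For $s$ between $s_0$ and $s_1$, apply Lemma 5 to $g_0$ near $\overline M$, with the form $\alpha_s$ and
$$\nu_s=\Phi_s^{-1}\Big(\big(\Phi_{s_0}\,dg_0(TM)\big)^\perp\Big).$$
This is a complement by (2), and $d\alpha_s=\Phi_s^*d\alpha$ vanishes on it. With $\beta_s=-g_0^*\alpha_s$, we obtain $\varepsilon>0$ and contact embeddings
$$\Psi_s:\ J^1M\supset N_\varepsilon(\beta_s)\longrightarrow(W_0,\ker\alpha_s),$$
equal to the identity over $S$.

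We have $\beta_{s_0}\equiv0$. Every $\beta_s$ vanishes on $D\cap M$, so it is supported in the compact set $\Lambda\setminus D\subset M'$. For small $\delta$,
$$\Psi_{s_0}\circ\delta L=g_\delta\ \text{ on }M,\qquad \Psi_s\circ\delta L=g_\delta\ \text{ on }D\cap M .\tag{3}$$
Decrease $\varepsilon$ so that the images under all $\Psi_s$ of the parts over $M'$ miss a fixed neighbourhood $O$ of $g_0(K)$. For small $\delta$ we have $g_\delta(K)\subset O$.

*Step 3: drag and stretch.* Apply Proposition 3 to $M'$, the Legendrian $L(M')$ and the forms $\beta_s$, with parameters $(t,s)$. The required path has three parts.

1. At $s=s_0$, move from $g$ to $g_\delta$ as in Step 1.
2. Still at $s=s_0$, follow the isotopy (a), composed with $\Psi_{s_0}$.
3. Let $s$ run from $s_0$ to $s_1$, and use $\Psi_s\circ j_s\circ\delta L$.

In parts 2 and 3, the maps are defined on $M'$ and are extended by $g_\delta$ on $K'$. By (3) they are smooth Legendrian immersions. The three parts join up by (3) and because $j_{s_0}=j$.

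Each map is injective on $M$, where it is $\Psi_s$ composed with an embedding. It is injective on $K'$, where it equals $g_\delta$. It sends $K$ into $O$ and $M'$ into the complement of $O$. These cases cover all pairs of points, so each map is an embedding.

*Step 4: a loose box survives.* Choose $q_0$ with $|q_0|=2r$. Choose $\sigma'>0$, independently of $\delta$, so that
$$U'=\{|x|<c,\ \ |q-q_0|<r,\ \ |y|,|z|,|p|<\sigma'\}$$
lies in $O$ and in the old box. For small $\delta$, the final embedding $g'$ meets $U'$ exactly in $\delta\Gamma\times\{p=0\}$, and $\delta\max|Z|<r\sigma'$. So $U'$ is a fixed loose box for $g'$. ∎

### Conclusion

Finitely many applications of Proposition 6 give a path $(s(u),g^u)$, $u\in[0,1]$, with $g^0=f$, $s(0)=1$ and $s(1)=0$, where $g^u$ is Legendrian for $\alpha_{s(u)}$. Since $\Phi_s^*\widehat\alpha=\widehat{\alpha_s}$, the pair
$$\Big(g^u,\ \big(\Phi_{v\,s(u)}\circ dg^u\big)_{v\in[0,1]}\Big)$$
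is a formal Legendrian embedding for $\alpha$.

At $u=0$ this is the family of Lemma 4, and at $u=1$ it is genuine. For $t\in\partial D^k$ it is genuine for all $u$, because $\Phi=\mathrm{id}$ there. Inserting this boundary isotopy into a collar of $\partial D^k$ makes the homotopy stationary on $\partial D^k$ and leaves the final family genuine. This proves Theorem A. ∎

## 5. Proof of Theorem B

Let $f_t$, $t\in[0,1]$, be the formal isotopy. We give it a fixed loose box, changing its ends only by Legendrian isotopies. Theorem A with $k=1$ then finishes the proof.

*The same model.* Fix a model loose box $U$, with Legendrian disc $\ell:D\to U$, that is invariant under
$$(x,y,z,q,p)\mapsto(-x,y,-z,q,-p).\tag{4}$$
We claim that any loose box contains a copy of this model after a Legendrian isotopy.

Reflecting $(x,y)$ if necessary, assume that the two zigzags have the same type. Zigzags of the same type, bent inside $I$, are connected through such zigzags. Indeed, isotopies of source and target make the functions $X$ agree, and for fixed $X$ the conditions on $(Y,Z)$ are convex. So there is a path $\Gamma_u$ from the given zigzag to the model zigzag rescaled by $(x,y)\mapsto(bx,y/b)$, for small $b>0$.

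Flatten as in Step 1 of Proposition 6. Let $u=u(q)$ be a cutoff supported in $\{|q|<3r\}$ and equal to $1$ on $\{|q|\le r\}$. Over $\{|q|\le3r\}$, use the Legendrian
$$\big(X_u,\ \delta Y_u,\ \delta Z_u,\ q,\ \delta(\partial_uZ_u-Y_u\,\partial_uX_u)\,du\big).$$
For small $\delta$, scaling the cutoff to zero is a Legendrian isotopy inside the box. The map $(x,y,z,q,p)\mapsto(bx,\delta y/b,\delta z,bq,\delta p/b)$ embeds the model, which proves the claim.

*The same position.* After shrinking $U$, we have contact embeddings $e_0,e_1:\overline U\to V$ giving loose boxes for $f_0,f_1$. By the disc theorem and the symmetry $(q_1,p_1)\mapsto-(q_1,p_1)$, we may reparametrize $f_1$ by an isotopy so that $f_i=e_i\circ\ell$ on a common disc $\overline D\subset\Lambda$.

The composite of that symmetry with (4) reverses the coorientation and rotates $D$. So we may also assume that the formal isotopy carries the coorientation given by $e_0$ to that given by $e_1$.

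Consider the space of contact embeddings of $\overline U$, and the space of formal Legendrian embeddings of $\overline D$ equipped with a coorientation of $\xi$. By the usual dilation argument (compare [Ge, §2.6]), both are weakly equivalent to the bundle of cooriented Lagrangian frames of $\xi$, compatibly with $e\mapsto e\circ\ell$. Hence the formal isotopy restricted to $\overline D$ is homotopic, rel ends, to $e_t\circ\ell$ for a path $e_t$ of contact embeddings.

By isotopy and homotopy extension, we may assume that it equals $e_t\circ\ell$. Extend $e_t\circ e_0^{-1}$ to a contact isotopy of $V$, and compose $f_t$ with its inverse. The formal isotopy is now constant and genuine on $\overline D$, and both ends have the loose box $U$.

*Clearing the box.* For $0<t<1$, the rest of $\Lambda$ may still pass through $U$. Take a smaller loose box $U'\Subset U$. A zigzag is unknotted, so $(U,\ell(D))$ is diffeomorphic to $(\mathbb R^{2n+1},\mathbb R^n)$. Contracting the normal directions gives a smooth isotopy $\chi_u$, supported in $U$ and fixing $\ell(D)$, such that $\chi_1(U')$ misses the compact set $\bigcup_tf_t(\Lambda\setminus D)$.

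The deformation $\chi_u^{-1}\circ f_t$ is stationary on $D$ and for $t=0,1$. Lift it to the formal data, keeping them stationary there. The result is a formal isotopy with the fixed loose box $U'$. ∎
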